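# The order–degree existence problem for regular nut graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nut graph is a graph whose adjacency matrix has a one-dimensional kernel spanned by a vector with no zero entry. Gauci, Pisanski and Sciriha asked for which $n$ and $d$ there is a $d$-regular nut graph on $n$ vertices. The full answer was known only for $d\le 12$. We solve the problem for all $d$: such a graph exists if and only if $3\le d\le n-4$, $nd$ is even, and $(n,d)$ is not one of thirteen pairs, all with $n\le 18$.

## 1. Introduction

Graphs are finite and simple. A vector is *full* if it has no zero entry. A graph $G$ with at least two vertices is a *nut graph* if the kernel of its adjacency matrix $A(G)$ is spanned by one full vector. Nut graphs are connected, non-bipartite and have no leaves [10].

Much of the work on nut graphs asks which orders occur under given restrictions. Bašić, Fowler and Pisanski [3] study this for prescribed numbers of vertex and edge orbits, and propose prescribing the degree as well. Underlying these questions is the following problem.

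**Problem** (Gauci, Pisanski and Sciriha [9]). For each $d$, determine the set $N(d)$ of orders of $d$-regular nut graphs.

### Previous results

**(K1)** The problem was solved for $d\le4$ in [9], for $5\le d\le 11$ by Fowler, Gauci, Goedgebeur, Pisanski and Sciriha [8], and for $d=12$ by Bašić, Knor and Škrekovski [4]. Together these results say that for $3\le d\le 12$ we have $n\in N(d)$ if and only if $n\ge d+4$, $nd$ is even, and $(n,d)$ is not one of
$$
\begin{gathered}
(8,3),\ (10,3),\ (14,3),\ (16,3),\ (9,4),\ (11,4),\ (13,4),\\
(10,6),\ (11,6),\ (13,8),\ (14,9),\ (14,10).
\end{gathered}\tag{1}
$$

**(K2)** The least element of $N(d)$ is tabulated for some further degrees in [8, Section 4]. For $d=13,14,18,22$ it is $18,19,22,26$, respectively.

**(K3)** Damnjanović solved the corresponding problems for circulant graphs [6] and vertex-transitive graphs [7]. By [7], if $d\ge4$, then $n\in N(d)$ in each of these cases:

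- $4\mid d$, $n$ is even and $n\ge d+4$;
- $d\equiv2\pmod 4$, $4\mid n$ and $n\ge d+6$.

No other pairs occur for vertex-transitive nut graphs. In particular, these graphs give no odd degree and no odd order.

Bašić, Damnjanović and Fowler [2] proved that $N(d)$ is infinite for every $d\ge3$. To my knowledge, $N(d)$ has not been determined for any $d\ge13$. The weaker question of [8], whether $N(d)$ contains all sufficiently large $n$ with $nd$ even, has also remained open.

### The new result

**Theorem.** *A $d$-regular nut graph of order $n$ exists if and only if $3\le d\le n-4$, $nd$ is even, and $(n,d)$ is neither $(18,14)$ nor one of the twelve pairs in* (1).

Thus $N(14)=\{n:n\ge19\}$, and for every other $d\ge13$,
$$N(d)=\{n\ge d+4:\ nd\text{ is even}\}.$$
This solves the problem of [9] and answers the question of [8] affirmatively.

The proof is an induction resembling the Euclidean algorithm on $d$ and $s=n-d$. A switching lemma (Section 2) gives operations that enlarge a regular nut graph while fixing $s$ (Section 3), $d$ (Section 4), or $s-d$ (Section 5). Section 6 treats the line $s=d$ and four isolated cases, and Section 7 completes the induction.

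We use (K1)–(K3), whose published proofs involve computation. All new arguments can be checked by hand.

## 2. Preliminaries and the switching lemma

Write $J$ for an all-ones matrix, $\mathbf 1_S$ for the indicator vector of $S$, and $y(S)=\sum_{u\in S}y_u$.

We say that $G$ *realises* $[d,s]$ if it is a $d$-regular nut graph of order $d+s$. Its complement $\overline G$ is then $(s-1)$-regular. We always denote the vertex set of $G$ by $V$ and a full kernel vector by $x$.

For any regular graph $H$ of positive degree, the kernels of $A(H)$ and $J-A(H)$ are both orthogonal to $\mathbf 1$. Hence
$$\ker A(H)=\ker\bigl(I+A(\overline H)\bigr).\tag{2}$$

A *blow-up* of a graph replaces each vertex by an independent set, called a *class*, and each edge by a complete bipartite graph. If the original graph is nonsingular, the kernel of the blow-up consists of the vectors that sum to zero on each class.

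We also use a standard count (cf. [1]). Suppose that a shortest odd cycle in an $r$-regular graph of order $n$ has length $g\ge5$. Then
$$gr\le 2n.\tag{3}$$
Indeed, the cycle is induced. If an outside vertex had three neighbours on it, one of the three resulting arcs would have odd length. By minimality this length is at least $g-2$, so the other two arcs are single edges, giving a triangle. Thus every vertex has at most two neighbours on the cycle, and (3) follows.

**Lemma 1.** *Let $A$ and $D$ be real symmetric matrices of orders $n$ and $k$. Let $L$ be a $k\times n$ matrix with $L(\ker A)=\mathbb R^k$. Then*
$$\ker(A+L^{\mathsf T}DL)=\{y\in\ker A: DLy=0\}.$$

*Proof.* Suppose that $(A+L^{\mathsf T}DL)y=0$. Multiplying by $z^{\mathsf T}$ gives $(Lz)^{\mathsf T}DLy=0$ for all $z\in\ker A$. Hence $DLy=0$, and then $Ay=0$. The converse is clear. ∎

For a subspace $K\le\mathbb R^W$, call $U\subseteq W$ a *basis set* if restriction $K\to\mathbb R^U$ is bijective. For eigenspaces of graphs these are the star sets of [5].

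**Lemma 2 (switching).** *Let $G^+$ be a regular graph on $V\sqcup W$ with $\ker A(G^+)=\langle x\rangle\oplus K$, where $x\in\mathbb R^V$ is full and $K\le\mathbb R^W$. Let $U$ be a basis set for $K$, and let $F$ be a graph on $U$ whose components are single edges or odd cycles.*

*Let $\varphi:U\to V$ be injective on each component of $F$ and send distinct edges of $F$ to distinct pairs. Fix $\Gamma\in\{G^+,\overline{G^+}\}$ and assume:*

1. *for each edge $uu'$ of $F$, the pairs $uu'$ and $\varphi(u)\varphi(u')$ are edges of $\Gamma$, while $u\varphi(u')$ and $u'\varphi(u)$ are not;*
2. *the vector $z\in K$ with $z_u=x_{\varphi(u)}$ for all $u\in U$ is full on $W$.*

*Then there is a regular nut graph with the same order and degree as $G^+$.*

*Proof.* For each edge of $F$, delete from $\Gamma$ the two edges in condition 1 and insert the two non-edges. All these pairs are distinct, so the result is a simple graph with unchanged degrees.

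The corresponding change in $A(G^+)$ is $\pm L^{\mathsf T}A(F)L$, where $(Ly)_u=y_u-y_{\varphi(u)}$. We have $L(K)=\mathbb R^U$. Also, $A(F)$ is nonsingular, since edges and odd cycles are nonsingular. By Lemma 1, the new kernel is
$$(\langle x\rangle\oplus K)\cap\ker L=\langle x+z\rangle,$$
and $x+z$ is full. ∎

Suppose that $G$ realises $[d,s]$. Sections 3 and 4 use the lemma in two settings.

- **Union.** For a $d$-regular graph $H$, take $\Gamma=G^+=G\sqcup H$ and $K=\ker A(H)$.
- **Complementary union.** For an $(s-1)$-regular graph $H$, take $\Gamma=\overline{G^+}=\overline G\sqcup H$ and $K=\ker(I+A(H))$. This is justified by (2).

In these settings, condition 1 just says that $F$ is a subgraph of $H$ and that $\varphi$ sends its edges to edges of $G$, respectively $\overline G$.

## 3. Increasing $d$ with $s$ fixed

**Proposition 3.** *Let $G$ realise $[d,s]$, where $s\ge4$.*

*(a) If $s$ is odd, then $[d+s,s]$ is realisable.*

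*(b) If $s$ is even and $\overline G$ has an odd cycle of length at most $s-3$, then $[d+s,s]$ is realised by a graph whose complement contains a triangle.*

*(c) If $s=4$, then $[d+8,4]$ is realisable.*

*Proof.* We use complementary unions.

(a), (b). Take $H=K_s$, so that $K$ consists of the vectors with sum zero. Let $U$ consist of all vertices of $H$ except one, $p$.

In (b), let $C$ be the given cycle and $g$ its length. In (a), let $C$ be empty and $g=0$. Put $k=(s-1-g)/2\ge1$. Let $F$ consist of a copy of $C$ and $k$ disjoint edges. Map the cycle onto $C$, and the other edges to $k$ distinct edges in $E(\overline G)\setminus E(C)$.

Give each edge $ab$ the weight $x_a+x_b$. Then $-z_p$ equals $x(V(C))$ plus the total weight of the $k$ chosen edges. We only need this number to be nonzero. More than $k$ edges are available, so a suitable choice exists unless all available edges have the same weight $c$.

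Suppose that they do. A vertex $a$ outside $C$ has $s-1>g$ neighbours in $\overline G$, so it has a neighbour $b$ outside $C$. Summing the weights at $a$ and using (2) gives
$$(s-1)c=(s-2)x_a,$$
and the same holds for $b$. Thus $x_a=x_b=c/2$. Substituting gives $c=0$, so $x_a=0$, a contradiction.

Lemma 2 therefore applies. In (b), $p$ and two vertices from different components of $F$ form a triangle in the new complement.

(c). Take complete graphs on $\{p,q,a,a'\}$ and $\{p',q',b,b'\}$. Form the cubic graph $H$ by replacing $pq$ and $p'q'$ with $pq'$ and $p'q$. Then $K$ is given by
$$z_p=z_{p'},\qquad z_q=z_{q'},\qquad z_a+z_{a'}=z_b+z_{b'}=-z_p-z_q.$$
So $U=\{p,a,q',b\}$ is a basis set. Let $F$ have edges $pa$ and $q'b$.

Choose $v\in V$ with $|x_v|$ maximal, and distinct neighbours $v_1,v_2$ of $v$ in $\overline G$. Put $\varphi(p)=\varphi(q')=v$, $\varphi(a)=v_1$ and $\varphi(b)=v_2$. Then $z_{a'}=-2x_v-x_{v_1}$ and $z_{b'}=-2x_v-x_{v_2}$ are nonzero, so $z$ is full. ∎

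The next lemma supplies the cycle needed to start (b).

**Lemma 4.** *If $G$ realises $[d,s]$ with $s\ge8$ and $d\le s+2$, then $\overline G$ has a cycle of length $3$ or $5$.*

*Proof.* The graph $\overline G$ has degree $r=s-1\ge7$ and order $n\le2r+4$. If it is not bipartite, the claim follows from (3), because $7r>4r+8$.

Suppose that it is bipartite, with sides of size $m=n/2$. Its bipartite complement $R$ is regular of degree $k=m-r\le2$. On the vectors constant on each side, $A(\overline G)$ has eigenvalues $\pm r$. On the orthogonal complement of these vectors it acts as $-A(R)$.

The multiplicity of $-1$ in $\overline G$ is therefore $0$ if $k=0$, and $m-1>1$ if $k=1$. It is even if $k=2$, since a cycle has eigenvalue $1$ with multiplicity $0$ or $2$. But by (2) the multiplicity is $1$, a contradiction. ∎

## 4. Increasing $s$ with $d$ fixed

**Proposition 5.** *Let $G$ realise $[d,s]$, where $d\ge3$.*

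*(a) The pair $[d,s+2d]$ is realisable.*

*(b) If $d$ is even and $G$ has a triangle, then $[d,s+d+2]$ is realisable.*

*(c) Suppose that $d=13$, or that $[d_1,5]$ and $[d_2,5]$ are realisable with $d_1+d_2=d-5$. Then $[d,s+d+5]$ is realisable.*

*Proof.* Part (a) is the Fowler construction of [9]. For the other parts we use unions.

(b). Let $H$ be the blow-up of $K_{d/2+1}$ with classes of size $2$. Let $U$ contain one vertex from each class. This is a basis set and induces a clique.

According to the parity of $|U|$, let $F$ be a perfect matching, or a triangle together with a matching of the remaining vertices. Map the triangle, if present, to a triangle of $G$, and the remaining edges to other distinct edges of $G$. The entries of $z$ on the class of $u\in U$ are $\pm x_{\varphi(u)}$, so $z$ is full.

(c). First let $G_1$ and $G_2$ realise $[d_1,5]$ and $[d_2,5]$, and let $H$ be their join. It is $d$-regular of order $d+5$. By (2), its kernel is the direct sum of the kernels of $G_1$ and $G_2$.

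Let $U$ contain one vertex of each $G_i$, let $F$ be the edge between them, and map it to any edge of $G$. On each $G_i$, the vector $z$ is a nonzero kernel vector. Hence $z$ is full.

Now let $d=13$. Let $H$ be the complement of the $4$-regular graph with vertices $u_i,v_i,w_i$ ($i\in\mathbb Z_6$) and edges
$$u_iu_{i+1},\quad v_iv_{i+1},\quad w_iw_{i+1},\quad u_iv_{i+1},\quad u_iw_i,\quad v_iw_i.$$
The Fourier block of $I+A(\overline H)$ at a sixth root of unity $\zeta$ is
$$\begin{pmatrix}c&\zeta&1\\ \bar\zeta&c&1\\1&1&c\end{pmatrix},\qquad c=1+\zeta+\bar\zeta\in\{3,2,0,-1\}.$$
Its determinant is $(c+1)(c^2-c-1)$, which vanishes only at $\zeta=-1$. There the block has rank one, so $K$ consists of the vectors
$$(z_{u_i},z_{v_i},z_{w_i})=(-1)^i(\alpha,\beta,\alpha+\beta).$$

Take an edge $ab$ of $G$, and choose $j\in\{0,3\}$ with $x_a+(-1)^jx_b\ne0$. The set $U=\{u_0,v_j\}$ is a basis set and an edge of $H$. Mapping $u_0$ to $a$ and $v_j$ to $b$ gives a full $z$. ∎

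## 5. Increasing $d$ and $s$ together

The preceding operations do not reach pairs with $s$ close to $d$. For these pairs we use the fact that every neighbourhood in a regular nut graph splits $V$ into two sets, of sizes $d$ and $s$, on each of which $x$ sums to zero.

Let $\delta\ne0$ be an integer. A *$\delta$-gadget of size $t$* is a matrix
$$E=\begin{pmatrix}A_P&-B\\-B^{\mathsf T}&A_Q\end{pmatrix}$$
indexed by $P\sqcup Q$, where $|P|=|Q|=t$, such that:

- $A_P$ and $A_Q$ are adjacency matrices of graphs, and $B$ is a $0/1$ matrix;
- $E\mathbf 1=-\delta\mathbf 1_Q$;
- $z(P)=0$ for every $z\in\ker E$.

Let $G$ realise $[d,s]$ with $s-d=\delta$. Fix $v\in V$, let $X$ be its neighbourhood, and put $Y=V\setminus X$. Form $G^+$ from $G$ and the graphs on $P$ and $Q$ as follows. Join $P$ completely to $X$, join $Q$ completely to $Y$, and join $P$ to $Q$ according to the matrix $J-B$.

**Lemma 6.** *The graph $G^+$ is $(d+t)$-regular, and $\ker A(G^+)=\langle x\rangle\oplus\ker E$.*

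*Proof.* Vertices in $V\cup P$ have degree $d+t$. Vertices in $Q$ have degree $s+t-\delta=d+t$.

For $y\in\mathbb R^V$ and $z\in\mathbb R^{P\cup Q}$, put $\rho=z(P)$ and $\sigma=z(Q)$. With $A=A(G)$, the vector $(y,z)$ is in the kernel exactly when
$$Ay+\rho\mathbf 1_X+\sigma\mathbf 1_Y=0\tag{4}$$
and
$$Ez+(y(X)+\sigma)\mathbf 1_P+(y(Y)+\rho)\mathbf 1_Q=0.\tag{5}$$

Let $e_v$ be the unit vector at $v$. Since $Ae_v=\mathbf 1_X$ and $A(\mathbf 1/d-e_v)=\mathbf 1_Y$, equation (4) gives
$$y=cx-\rho e_v-\sigma(\mathbf 1/d-e_v)$$
for some $c\in\mathbb R$. As $x(X)=x(Y)=0$, we obtain
$$y(X)=-\sigma,\qquad y(Y)=-\rho-\sigma\delta/d.$$
Thus (5) becomes $Ez=(\sigma\delta/d)\mathbf 1_Q$. Summing its entries gives $-\delta\sigma=t\sigma\delta/d$, so $\sigma=0$. Hence $Ez=0$, then $\rho=0$, and finally $y=cx$.

Conversely, each $z\in\ker E$ has $\rho=0$ by assumption and $\sigma=0$ because $E\mathbf 1=-\delta\mathbf 1_Q$. So $(cx,z)$ satisfies (4) and (5). ∎

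**Proposition 7.** *Let $[d,s]$ be realisable and put $\delta=s-d$. Then $[d+t,s+t]$ is realisable in each of the following cases:*

*(a) $\delta$ is positive and even, and $t=\delta+2$;*

*(b) $\delta\in\{3,5\}$, $d\ge6$ and $t=2\delta$;*

*(c) $\delta=-2$ and $t=4$, or $\delta\in\{-3,-1,1\}$ and $t=6$.*

*Proof.* In each case we give a gadget and apply Lemma 2 to $G^+$, with $K=\ker E$.

(a), (b). Write $\delta=kw$, where $w=2$ in (a) and $w=\delta$ in (b). Then $t=(k+1)w$. Split $P$ and $Q$ into classes $P_i,Q_i$ ($i\in\mathbb Z_{k+1}$) of size $w$. Put
$$A_P=B=(J_{k+1}-I_{k+1})\otimes J_w,\qquad A_Q=0.$$
Since $J_{k+1}-I_{k+1}$ is nonsingular, $\ker E$ consists of the vectors that sum to zero on every class. Hence $E$ is a $\delta$-gadget.

Let $U$ omit one vertex from each class, and let $F$ match $U\cap P_i$ with $U\cap Q_{i+1}$ for each $i$. Its $(k+1)(w-1)$ edges are non-edges of $G^+$.

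To each edge $pq$ of $F$, with $p\in P$, assign a different non-adjacent pair $(a,b)\in X\times Y$. Put $\varphi(p)=b$ and $\varphi(q)=a$. Condition 1 of Lemma 2 then holds for $\Gamma=\overline{G^+}$. There are at least $d\delta$ pairs to choose from, since each vertex of $X$ has at least $s-d$ non-neighbours in $Y$.

In (a) we need $k+1\le d\delta$ pairs. Any choice gives a full $z$, because the classes have size $2$.

In (b) we need $2\delta-2$ pairs. By the pigeonhole principle, at least $\lceil 6\delta/4\rceil\ge2\delta-2$ of the available pairs have the same sign pattern $(\operatorname{sgn}x_a,\operatorname{sgn}x_b)$. Choose among these. In each class, the entries of $z$ on $U$ then have a common sign, so the remaining entry is nonzero.

(c). Let $P=\{p_i\}$ and $Q=\{q_i\}$, with $i\in\mathbb Z_t$. Let $A_P,A_Q,B$ be circulant, with $(i,j)$ entry equal to $1$ exactly when $j-i$ lies in $S_P,S_Q,S_B$, respectively. These sets are given in the table below.

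For $\zeta=e^{2\pi\mathrm i k/t}$, let $f,g,b$ be the sums of $\zeta^j$ over $j$ in these three sets. The Fourier block of $E$ at $\zeta$ has determinant $\Delta_k=fg-|b|^2$, and $\Delta_{-k}=\Delta_k$.

| $\delta$ | $t$ | $S_P$ | $S_Q$ | $S_B$ | $\Delta_0,\dots,\Delta_{t/2}$ |
|---|---|---|---|---|---|
| $-3$ | $6$ | $\{2,4\}$ | $\{1,2,3,4,5\}$ | $\{0,1\}$ | $6,\,-2,\,0,\,-2$ |
| $-2$ | $4$ | $\{2\}$ | $\{1,2,3\}$ | $\{0\}$ | $2,\,0,\,-2$ |
| $-1$ | $6$ | $\{3\}$ | $\{2,4\}$ | $\{0\}$ | $1,\,0,\,-2,\,-3$ |
| $1$ | $6$ | $\{2,4\}$ | $\{3\}$ | $\{2,4\}$ | $-2,\,0,\,-2,\,-6$ |

In each row, $|S_P|=|S_B|=|S_Q|+\delta$, so $E\mathbf 1=-\delta\mathbf 1_Q$. Exactly one conjugate pair of non-real roots $\zeta,\bar\zeta$ gives singular blocks. At this $\zeta$ we have $f=g=-1$, and $b$ is a $t$-th root of unity. Therefore
$$\ker E=\{\operatorname{Re}(\gamma\theta):\gamma\in\mathbb C\},\qquad \theta(p_i)=-b\zeta^i,\quad\theta(q_i)=\zeta^i.$$
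These vectors sum to zero on $P$, so $E$ is a $\delta$-gadget.

At most two indices $j$ satisfy $\theta(q_j)=\pm\theta(p_0)$, and $|S_B|+2<t$. We can thus choose $j\notin S_B$ with $\theta(q_j)\ne\pm\theta(p_0)$. Then $U=\{p_0,q_j\}$ is a basis set and an edge of $G^+$. Let $F$ be this edge, and put $\varphi(q_j)=v$ and $\varphi(p_0)=a$ for some $a\in X$. Condition 1 holds for $\Gamma=G^+$.

The entries of $\theta$ are $t$-th roots of unity, so up to sign they take at most three values. Consequently every entry of $z$ is, up to sign, $x_a$, $x_v$, or one fixed combination $\lambda x_a+\mu x_v$ with $\lambda\mu\neq0$. At most one value of $x_a$ therefore makes $z$ fail to be full. The numbers $x_a$ ($a\in X$) are nonzero and sum to zero, so they are not all equal. Hence a suitable $a$ exists. ∎

## 6. The line $s=d$ and four isolated cases

**Lemma 8.** *Let $H$ be regular. Let $U=\{u_i:i\in\mathbb Z_m\}$ be a basis set of size $m$ for $\ker A(H)$, and suppose that the kernel vector equal to $1$ on $U$ is full. Let $j$ satisfy $m\nmid2j$ and $\gcd(j^2-1,m)=1$.*

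*If every $u_iu_{i+1}$ is an edge and no $u_iu_{i+j}$ is an edge, then there is a regular nut graph with the same order and degree as $H$.*

*Proof.* Replace the edges $u_iu_{i+1}$ by the edges $u_iu_{i+j}$. This preserves degrees. It adds $L^{\mathsf T}DL$ to $A(H)$, where $L$ is restriction to $U$ and $D$ is a circulant with eigenvalues
$$\zeta^j+\zeta^{-j}-\zeta-\zeta^{-1}=\zeta^{-j}(\zeta^{j+1}-1)(\zeta^{j-1}-1),\qquad\zeta^m=1.$$
Only $\zeta=1$ gives zero, so $\ker D=\langle\mathbf 1\rangle$. Now apply Lemma 1. ∎

The basis-set and fullness hypotheses hold whenever $H$ is a blow-up of a nonsingular graph, all classes have size at least $2$, and $U$ omits one vertex from each class.

**Proposition 9.** *The pairs $[d,d]$ with $d\ge8$ are realisable. So are $[14,11]$, $[14,19]$, $[13,21]$ and $[13,9]$.*

*Proof.* We apply Lemma 8 in every case.

**The pairs $[d,d]$.** Take $H=K_{d,d}$ and $m=2d-2$, and let the $u_i$ alternate between the sides. We need an even $j$ satisfying the two arithmetic conditions. If $m$ has a prime factor $p\ge5$, choose $j\equiv2\pmod p$ divisible by every other prime factor of $m$. Otherwise take $j=6$, which works because $m>12$.

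The next three graphs are blow-ups. Subscripts lie in $\mathbb Z_3$, and $i,k$ range over distinct subscripts. We specify the cyclic order of $U$ by a word in which each class occurs one time fewer than its size. The degrees, and the adjacency conditions of Lemma 8, can be read from the edge lists.

To prove the base graphs nonsingular, we use the rotation of subscripts and, where present, the interchange of primed and unprimed vertices. These split the adjacency matrix into the orbit quotient matrix $M_0$, two copies of a block $M_1$ belonging to the primitive cube roots of unity, and a block $M_2$ on the vectors negated by the interchange.

**The pair $[14,11]$.** Take classes $a_i$ of size $3$ and $b_i,c_i,p,p'$ of size $2$. The base graph has edges
$$a_ia_k,\ b_ib_k,\ c_ic_k,\ a_ib_k,\ a_ic_k,\ pp',\ pb_i,\ pc_i,\ p'b_i,\ p'c_i.$$
The blow-up has order $25$ and degree $14$. In the order $a,b,c,p$,
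$$M_0=\begin{pmatrix}2&2&2&0\\2&2&0&2\\2&0&2&2\\0&3&3&1\end{pmatrix},\qquad M_1=-\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix},\qquad M_2=(-1).$$
The determinants are $-56$, $1$ and $-1$. Use $m=14$, $j=2$ and the word
$$a_1\,b_3\,a_1\,c_2\,p\,b_1\,a_2\,c_3\,a_2\,a_3\,b_2\,p'\,c_1\,a_3.$$

**The pair $[14,19]$.** Take classes $a_i$ of size $3$, $h_i$ of size $4$, and $b_i,c_i$ of size $2$. The base graph has edges
$$a_ia_k,\ h_ih_k,\ c_ic_k,\ a_ib_k,\ a_ic_k,\ h_ib_k,\ h_ic_i.$$
The blow-up has order $33$ and degree $14$. In the order $a,h,b,c$,
$$M_0=\begin{pmatrix}2&0&2&2\\0&2&2&1\\2&2&0&0\\2&1&0&2\end{pmatrix},\qquad M_1=\begin{pmatrix}-1&0&-1&-1\\0&-1&-1&1\\-1&-1&0&0\\-1&1&0&-1\end{pmatrix}.$$
The determinants are $-28$ and $2$. Use $m=21$, $j=3$ and the word $W_1W_2W_3$, where
$$W_i=h_i\,h_{i+1}\,h_{i+2}\,b_i\,a_{i+1}\,a_i\,c_{i+1}.$$

**The pair $[13,21]$.** Take a class $o$ of size $5$, classes $a_i$ of size $3$, and $b_i,c_i,p,p',q,q'$ of size $2$. The base graph has edges
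$$
\begin{gathered}
oa_i,\ oq,\ oq',\ a_ip,\ a_ip',\ a_ib_i,\ a_ic_i,\ pp',\ pq,\ p'q',\\
qb_i,\ q'b_i,\ b_ic_i,\ b_ic_k,\ c_ic_k.
\end{gathered}
$$
The blow-up has order $34$ and degree $13$. In the order $o,a,b,c,p,q$,
$$M_0=\begin{pmatrix}0&3&0&0&0&2\\1&0&1&1&2&0\\0&1&0&3&0&2\\0&1&3&2&0&0\\0&3&0&0&1&1\\1&0&3&0&1&0\end{pmatrix},\quad M_1=\begin{pmatrix}0&1&1\\1&0&0\\1&0&-1\end{pmatrix},\quad M_2=\begin{pmatrix}-1&1\\1&0\end{pmatrix}.$$
Here $\det M_1=1$ and $\det M_2=-1$. Rows $1,5,3,4,6$ of $M_0$, taken in turn, force a kernel vector to be a multiple of $(69,18,-14,12,-27,-27)$. Row $2$ takes the value $13$ on this vector, so $M_0$ is nonsingular. Use $m=20$, $j=2$ and the word
$$o\,q\,p\,p'\,q'\,W_1W_2W_3,\qquad W_i=o\,a_i\,b_i\,c_{i+1}\,a_{i+1}.$$

**The pair $[13,9]$.** Let $T$ be the path with vertices $0,1,\dots,5$ in order. Let $\Omega=V(T)\cup E(T)$, partitioned into the blocks $\{0,2,4\}$, $\{1,3,5\}$ and $E(T)$. Define a graph $Z$ on $\Omega$ by taking the edges of $T$ and also joining each $i\in V(T)$ to each $e\in E(T)$ with $i\notin e$.

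Let $H$ have vertex set $\Omega\times\{+,-\}$. Join $(\alpha,\varepsilon)$ to $(\beta,\varepsilon')$ if either:

- $\alpha\beta\in E(Z)$; or
- $\varepsilon\ne\varepsilon'$ and $\alpha,\beta$ lie in the same block, with $\alpha=\beta$ allowed.

Then $H$ has order $22$ and degree $13=3+2\cdot5=5+2\cdot4$. Put $C=J_3\oplus J_3\oplus J_5$. The matrix $A(H)$ acts as $-C$ on vectors antisymmetric under the change of sign, and as $C+2A(Z)$ on symmetric vectors.

We claim that $C+2A(Z)$ is nonsingular. Let $y$ be in its kernel and put $S=y(E(T))$. The column sums are $13$, so $y(V(T))=-S$. The row of the edge $\{i,i+1\}$ gives $y_i+y_{i+1}=-S/2$. Summing over $i=0,2,4$ gives $-S=-3S/2$. Thus $S=0$ and $y_i=(-1)^iy_0$.

The row of the vertex $i$ now reads
$$(3-2\deg_T i)\,y_i=2\sum_{e\ni i}y_e.$$
Summing over $i=0,2,4$ gives $-y_0=2S=0$. The same equations then give $y_e=0$ successively along the path, proving the claim.

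So $\ker A(H)$ consists of the antisymmetric vectors that sum to zero on the $+$ copy of each block. Let $U$ consist of the $+$ copies of
$$0,\ \{3,4\},\ 2,\ \{0,1\},\ 5,\ \{1,2\},\ 3,\ \{4,5\},$$
in this cyclic order. The list omits one element of each block. Hence $U$ is a basis set, and the kernel vector equal to $1$ on $U$ is full. Lemma 8 applies with $m=8$ and $j=2$. ∎

## 7. Proof of the Theorem

### Necessity

The handshake lemma makes $nd$ even. Nut graphs are connected and have no leaves, and cycles have nullity $0$ or $2$. Hence $d\ge3$.

By (2), the nullity is the multiplicity of $-1$ in the complement. This is $0$ if $s=1$ and $n/2>1$ if $s=2$. It is even if $s=3$, when the complement is a union of cycles. Hence $s\ge4$. The thirteen listed pairs are excluded by (K1) and (K2).

### Sufficiency

Call $[d,s]$ *admissible* if $d\ge3$, $s\ge4$, and either $d$ is even or $s$ is odd. In this notation the thirteen exceptional pairs are
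$$
\begin{gathered}
[3,5],\ [3,7],\ [3,11],\ [3,13],\ [4,5],\ [4,7],\ [4,9],\\
[6,4],\ [6,5],\ [8,5],\ [9,5],\ [10,4],\ [14,4].
\end{gathered}
$$
Each has $d\le4$ or $s\le5$, and only $[14,4]$ has $d\ge13$.

We prove by induction on $d+s$ that every admissible non-exceptional pair is realisable. By (K1) we may assume that $d\ge13$. By (K3) we may assume that
$$s\text{ is odd},\qquad\text{or}\qquad d\equiv2\ \text{ and }\ s\equiv0\pmod4.\tag{6}$$
Put $\delta=s-d$.

**Case 1: $s=4$.** Here $d\equiv2\pmod4$ and $d\ge18$. The pairs $[18,4]$ and $[22,4]$ are realisable by (K2). Proposition 3(c) gives the rest.

**Case 2: $s>4$ is even and $\delta\le-3$.** By (6), $s\ge8$. Choose $d_0\equiv d\pmod s$ with $3\le d_0\le s+2$. Then $d_0<d$. Also $d_0\equiv2\pmod4$, so $d_0\ge6$.

By induction, $[d_0,s]$ is realisable. Lemma 4 provides the odd cycle needed for Proposition 3(b). Each application of that proposition leaves a triangle in the complement, so we can repeat it until we reach $[d,s]$.

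**Case 3: $s$ is odd and $\delta\le-3$.** The pair $[d-s,s]$ is admissible. Unless it is exceptional, apply induction and Proposition 3(a). Since $d\ge13$, the remaining possibilities for $[d,s]$ are
$$[13,5],\quad[14,5],\quad[13,9],\quad[14,11],\quad[16,13].$$
The first two are given by (K2), and the next two by Proposition 9. The last follows from $[10,7]$ by Proposition 7(c).

**Case 4: $-2\le\delta\le6$ or $\delta=8$.** Proposition 9 covers $\delta=0$ and the pairs $[14,19]$ and $[13,21]$. For the other pairs, take $t$ from Proposition 7:

| $\delta$ | $-2$ | $-1$ | $1$ | $2$ | $3$ | $4$ | $5$ | $6$ | $8$ |
|---|---|---|---|---|---|---|---|---|---|
| $t$ | $4$ | $6$ | $6$ | $4$ | $6$ | $6$ | $10$ | $8$ | $10$ |

By (6), $d$ is even when $\delta$ is odd, and $d$ is odd when $\delta=8$. Thus $d\ge16$ if $\delta=5$, and $d\ge15$ if $\delta=8$.

In all cases $d-t\ge5$ and $s-t\ge6$, with $d-t\ge6$ when $\delta\in\{3,5\}$. Since $t$ is even, $[d-t,s-t]$ is admissible and non-exceptional. Apply induction and Proposition 7.

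**Case 5: $\delta=7$ or $\delta\ge9$.** If $s\ge2d+6$, apply induction to $[d,s-2d]$ and use Proposition 5(a). Assume from now on that $s\le2d+5$.

Suppose that $d$ is even. Since $\delta-2\ge5$, induction gives a graph $G$ realising $[d,\delta-2]$. Its order is
$$s-2\le2d+3<5d/2.$$
As $G$ is non-bipartite, (3) shows that it has a triangle. Proposition 5(b) now gives $[d,s]$.

Suppose that $d$ is odd. Then $\delta$ is even and at least $10$, so $[d,\delta-5]$ is realisable by induction. Proposition 5(c) gives $[d,s]$ once its hypothesis is checked. For $d=13$ there is nothing to check. For $d=19$, take $d_1=d_2=7$. For every other odd $d\ge15$, take $d_1=5$ and $d_2=d-10$. These pairs $[d_i,5]$ are admissible and non-exceptional, so they are realisable by induction.

The five cases exhaust all possibilities, and the Theorem follows. ∎
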